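\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{mDS}{The Multiplicative Problem}
\newtheorem*{aDS}{The Additive Problem}
\newtheorem*{iDS}{The Problem for Connections}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bt}{\mathbf t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\Xirr}{\mathcal X^{\mathrm{irr}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eu}{\mathrm{eu}}
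\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\Sto}{Sto}

\begin{document}

\title[The Deligne--Simpson problem for reductive groups]{The Deligne--Simpson problem for reductive groups and the characters of parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Deligne--Simpson problem asks which conjugacy classes, or more generally which formal types, occur at the singular points of an irreducible connection on a curve. We give a necessary and sufficient condition for every reductive group, with no genericity assumption. It covers regular singularities, irregular singularities, and the additive version of the problem. The condition is the nonvanishing of a character sum, which counts the irreducible solutions over a finite field and is built from Weil characters and irreducible characters of reductive subgroups. The main step is to show that all other characters of parabolic subgroups cancel. We do this by integrating over the space of cocharacters with respect to the Euler characteristic.
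\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Deligne--Simpson Problem}
Let $G$ be a complex reductive group with Lie algebra $\fg$. We allow $G$ to be disconnected. A parabolic subgroup will mean a subgroup $P_\lambda$ attached to a cocharacter $\lambda$, which is the usual notion when $G$ is connected. A collection of elements of $G$ is \textit{irreducible} if no proper parabolic subgroup contains all of them, and similarly for elements of $\fg$.

\begin{mDS}
Given conjugacy classes $C_1,\dots,C_k$ in $G$, is there an irreducible tuple $A_i\in C_i$ with $A_1\cdots A_k=1$?
\end{mDS}

\begin{aDS}
Given adjoint orbits $C_1,\dots,C_k$ in $\fg$, with $G$ connected, is there an irreducible tuple $A_i\in C_i$ with $A_1+\dots+A_k=0$?
\end{aDS}

\begin{iDS}
Given formal types at $k$ points of a smooth projective curve of genus $g$, with $G$ connected, is there an irreducible $G$-connection on the complement of these points that has the given formal types?
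\end{iDS}

The first question goes back to Deligne and Simpson \cite{Si}; Kostov's work on it is surveyed in \cite{Ko}. For $G=\GL_n$, Crawley-Boevey solved the additive problem in \cite{CB}. The multiplicative problem was solved by Crawley-Boevey and Shaw \cite{CBS}, who proved sufficiency of a conjectured condition, and by Crawley-Boevey and Hubery \cite{CBH} and Shu \cite{Sh}, who proved its necessity. Hiroe \cite{Hi} treated unramified irregular connections on trivial bundles. All of these answers are given by the root system of a quiver. In \cite{So}, Soibelman shows under a numerical condition that the spaces of solutions for $\GL_n$ are nonempty and irreducible. He proposes extending his approach to irregular singularities and to other reductive groups.

For a general group no quiver is available, and the first two problems are posed in \cite[Section 6]{He}. The criteria known to us concern special singularities, such as isoclinic connections (\cite{JY}, \cite{KW}) or generic regular semisimple classes (\cite{KNWG}). We will give a criterion for all three problems, for every $G$ and all local data.

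By the Riemann--Hilbert correspondence, a formal type determines a variety $Y$ of Stokes data, with a monodromy map $\mon:Y\to G$ (see Section \ref{stokesdef}). For a regular singularity, $Y$ is a conjugacy class and $\mon$ is its inclusion. Let
\[
\cX=\Big\{(a,b,y)\in G^{g}\times G^g\times\prod_{i=1}^kY_i\ \Big|\ \prod_{j=1}^g[a_j,b_j]\prod_{i=1}^k\mon(y_i)=1\Big\},
\]
and let $\Xirr\subset\cX$ consist of the irreducible points. The first and third problems ask whether $\Xirr$ is nonempty.

\subsection{Counting Irreducible Solutions}
Over a finite field, the points of $\cX$ are counted by the character formula of Frobenius. If the local data are generic, then every point is irreducible, and the formula can be used as in \cite{HLRV} or \cite{KNWG}. In general, one must remove the solutions that lie in parabolic subgroups. The formula of Frobenius counts these too, but in terms of the irreducible characters of parabolic subgroups, which have not been classified even for the Borel subgroup of $\GL_n$. We will show that only an explicit family of characters is needed.

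Let $G$ now be a reductive group over $\F_q$, and write $H(q)$ for the set of $\F_q$-points of $H$. We assume that $G$ is \textit{standard} (Definition \ref{standard}), as are almost all reductions of a complex group. The Jacobson--Morozov theorem attaches to a nilpotent element $f\in\fg(q)$ a reductive centralizer $K_f$ and a unipotent group $U_f$ normalized by $K_f$. The group $(K_fU_f)(q)$ has a Heisenberg--Weil character $\omega_f$, familiar from Kawanaka's generalized Gelfand--Graev representations \cite{Ka}. We recall these objects in Section \ref{nilp}.

\begin{defn}
A \textit{tower} $\bt=(L,f_1,\dots,f_m,P)$, where $m\ge0$, consists of:
\begin{itemize}
\item the centralizer $L=K_0$ in $G$ of a torus defined over $\F_q$;
\item nonzero nilpotent elements $f_j\in(\Lie K_{j-1})(q)$, where $K_j,U_j,\omega_j$ denote the objects attached to $f_j$ in the group $K_{j-1}$;
\item a parabolic subgroup $P$ of $K_m$, given by a cocharacter defined over $\F_q$.
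\end{itemize}
We take one $L$ from each $G(q)$-conjugacy class, one $f_j$ from each $K_{j-1}(q)$-orbit, and one $P$ from each $K_m(q)$-conjugacy class.
\end{defn}

There are finitely many towers. Let $M_\bt$ be a Levi subgroup of $P$ and let $S_\bt=(PU_m\cdots U_1)(q)$. Each $\tau\in\Irr M_\bt(q)$ gives an irreducible character
\[
\chi_{\bt,\tau}=\tau\otimes\omega_m\otimes\dots\otimes\omega_1
\]
of $S_\bt$, where each factor is inflated from a quotient of $S_\bt$. We also set
\[
c_\bt=\varepsilon(Z(G)^\circ)\,(-1)^m\,\frac{\mu(L)\,b(P)}{[N_{G(q)}(L):L(q)]}.
\]
Here $\varepsilon(H)$ is $-1$ raised to the $\F_q$-rank of $H$, and $\mu$ is the M\"obius function of the poset of centralizers of tori (Section \ref{out2}). The integer $b(P)$ is an Euler characteristic, equal to $\varepsilon(Z(M_\bt)^\circ)$ when $K_m$ is connected (Section \ref{def2}). Finally, for a subgroup $S\subset G(q)$, let $Y_i(S)$ be the set of Stokes data with values in $S$. For a regular singularity this is $C_i\cap S$. Our main result is the following.

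\begin{thm}\label{main}
For any standard group $G$ and any formal types over $\F_q$,
\[
\frac{|\Xirr(q)|}{|G(q)|}=\sum_\bt c_\bt\sum_{\tau\in\Irr M_\bt(q)}\left(\frac{|S_\bt|}{\chi_{\bt,\tau}(1)}\right)^{2g-2}\prod_{i=1}^k\ \sum_{y\in Y_i(S_\bt)}\frac{\chi_{\bt,\tau}(\mon y)}{\chi_{\bt,\tau}(1)}.
\]
\end{thm}

For the multiplicative problem, let $\Theta$ be the character of $G(q)$ induced from $\chi_{\bt,\tau}$. The term indexed by $(\bt,\tau)$ is then
\[
c_\bt\,\frac{\Theta(1)^2}{|G(q)|^2}\prod_{i=1}^k\sum_{A\in C_i(q)}\frac{\Theta(A)}{\Theta(1)}.
\]
Thus the irreducible solutions are counted by the formula of Frobenius, with $\Irr G(q)$ replaced by a family of induced characters with coefficients. Neither the family nor the coefficients depend on $k$ or on the classes.

There is a parallel formula for the additive problem. Let $\mathfrak s_\bt=\Lie(PU_m\cdots U_1)$ and $\fm_\bt=\Lie M_\bt$. Set $f_\bt=f_1+\dots+f_m$ and $D_\bt=2\dim R_u(P)+\sum_j\dim(K_{j-1}\cdot f_j)$. Fix a nontrivial additive character $\psi$ of $\F_q$.

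\begin{thm}\label{additive}
Let $G$ be connected and standard, and let $\Xirr$ be the variety of irreducible solutions of the additive problem for orbits $C_i$ defined over $\F_q$. Then
\[
\frac{|\Xirr(q)|}{|G(q)|}=\sum_\bt\frac{c_\bt\,q^{-D_\bt}}{|M_\bt(q)|\,|\fm_\bt(q)|}\sum_{x\in\fm_\bt(q)}\prod_{i=1}^k\ \sum_{a\in C_i\cap\mathfrak s_\bt(q)}\psi\big(\tr((x+f_\bt)a)\big).
\]
\end{thm}

\subsection{The Criterion}
Return to any one of the three problems over $\mathbb C$. Let $R\subset\mathbb C$ be a finitely generated ring over which $G$, a split maximal torus of $G$, and the local data are defined. Given a homomorphism $R\to\F_q$, let $\mathcal N(q^n)$ be the right side of the formula in Theorem \ref{main} (or Theorem \ref{additive}) over $\F_{q^n}$, multiplied by $|G(q^n)|$.

\begin{thm}\label{criterion}
There is a nonzero $a\in R$ such that the following holds for every homomorphism $R[1/a]\to\F_q$.
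\begin{enumerate}
\item The problem has a solution over $\mathbb C$ if and only if $\mathcal N(q^n)\ne0$ for some $n$. In that case $\mathcal N(q^n)>0$ for all sufficiently divisible $n$.
\item If $\Xirr$ is nonempty of dimension $D$, then $\limsup_n q^{-nD}\mathcal N(q^n)$ is the number of its irreducible components of dimension $D$.
\end{enumerate}
\end{thm}

\subsection{Further Discussion}
This is a criterion in terms of characters. For $\GL_n$ the root-theoretic criterion is more explicit, and we do not rederive it. To apply our formula one needs the character tables of the reductive groups $M_\bt(q)$, some of which are disconnected, together with one local sum for each singular point. For semisimple classes the local sums reduce to entries of those tables (Remark \ref{ss}). For other local data we leave them as finite sums. It would be interesting to extract from the formula a criterion that is free of cancellation.

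Irreducible representations have been counted by removing reducible ones for free groups and $\GL_n$ in \cite{MR}, and for surface groups and general or special linear groups of rank at most three in \cite{BH}. For nongeneric semisimple classes in $\GL_n$, all solutions are counted in \cite{Sc}. Alternating sums over characters of parabolic subgroups also arise in the conjectures of Alperin and Dade (\cite{KR}, \cite{OU}).

Our proof borrows several ideas. Moving a cocharacter while keeping a nilpotent element fixed is a form of the root exchange in \cite{GGS}. Sorting characters by their restrictions to a filtration, and summing over a building, is modeled on \cite{MP} and \cite{BKV}. The contractibility argument in Section 2 is Serre's \cite{Se}.

\subsection{Plan}
In the second section, we express the irreducibility of a tuple through Euler characteristics of sets of cocharacters.

In the third section, we prove the cancellation theorem for characters of parabolic subgroups. It applies to any function on characters that is compatible with Clifford theory.

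In the fourth section, we show that the terms of the Frobenius formula have this property, for arbitrary Stokes data.

In the final section, we prove Theorems \ref{main}, \ref{additive} and \ref{criterion}, and give examples.

\section{Cocharacters and Irreducibility}

\subsection{Outline}\label{out2}
Let $\cL$ be the finite set of centralizers in $G$ of tori defined over $\F_q$. Define $\mu:\cL\to\mathbb Z$ by requiring that $\sum_{L\supset L'}\mu(L)$ be $1$ for $L'=G$, and $0$ for every other $L'\in\cL$. To a tuple $A$ in $L(q)$ or in $(\Lie L)(q)$ we will attach an integer $\st_L(A)$, a signed count of the parabolic subgroups of $L$ that contain $A$. The aim of this section is to prove:

\begin{prp}\label{mobius}
Let $A$ be a tuple in $G(q)$ or in $\fg(q)$. The sum of $\mu(L)\st_L(A)$, over all $L\in\cL$ such that $A$ lies in $L$ (respectively $\Lie L$), equals $\varepsilon(Z(G)^\circ)$ if $A$ is irreducible over $\overline{\F}_q$. Otherwise it equals $0$.
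\end{prp}

\subsection{Definitions}\label{def2}
Fix a vector space $V$ over $\overline{\F}_q$ with an $\F_q$-structure. We assume throughout that the characteristic $p$ is sufficiently large in terms of $\dim V$. In particular, $\exp$ and $\log$ are defined on nilpotent and unipotent endomorphisms of $V$.

\begin{defn}\label{standard}
A reductive $\F_q$-subgroup $G\subset\GL(V)$ is \textit{standard} if the trace form is nondegenerate on $\fg$, and $\exp$ and $\log$ are inverse bijections between the nilpotent elements of $\fg$ and the unipotent elements of $G$.
\end{defn}

Both conditions hold for a complex reductive group, hence for its reductions over a dense open subset of $\operatorname{Spec}R$. They pass to centralizers of tori.

Let $\Lambda(G)$ be the union of the vector spaces $X_*(T)\otimes\R$, where $T$ runs over the $\F_q$-split tori of $G$. An element $\lambda\in\Lambda(G)$ is identified with the real grading that it defines on $V$. We write $\fg_{\lambda=r}$, $\fg_{\lambda\ge r}$, and so on, for the corresponding subspaces of $\fg$, and likewise for $\End V$. Set
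\[
P_\lambda=G\cap(\End V)_{\lambda\ge0},\qquad L_\lambda=G\cap(\End V)_{\lambda=0},\qquad U_\lambda=\exp\fg_{\lambda>0}.
\]
Then $P_\lambda=L_\lambda\ltimes U_\lambda$. For $r>0$, the groups $U_{\lambda\ge r}=\exp\fg_{\lambda\ge r}$ and $U_{\lambda>r}=\exp\fg_{\lambda>r}$ are normal in $P_\lambda$. The logarithm identifies their quotient with $\fg_{\lambda=r}$, on which $P_\lambda$ acts through $L_\lambda$. When the ambient group has to be specified, we write $P_\lambda(G)$.

The set $\Lambda(G)$ is a finite union of polyhedral cones. We integrate functions on it with respect to the compactly supported Euler characteristic $\eu$ (see \cite{Vi}). An open $d$-cell has measure $(-1)^d$, and Fubini's theorem holds for semialgebraic maps. Every function below is constant on the cells of a finite polyhedral decomposition. For a $G(q)$-invariant function $\varphi$, let
\[
\langle\varphi\rangle_G=\int_{\Lambda(G)/G(q)}\varphi\,d\eu=\frac1{|G(q)|}\int_{\Lambda(G)}|L_\lambda(q)|\,\varphi(\lambda)\,d\eu.
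\]
For a parabolic subgroup $P$, we define $b(P)=\langle\varphi\rangle_G$, where $\varphi$ is the characteristic function of the set of $\lambda$ with $P_\lambda$ conjugate to $P$ under $G(q)$. If $G$ is connected, the image of this set in $\Lambda(G)/G(q)$ is a single open cone, whose dimension is the $\F_q$-rank of the center of a Levi subgroup of $P$.

\begin{lmm}\label{ray}
Let $\varphi_0(\lambda)$ and $\varphi_\infty(\lambda)$ be the limits of $\varphi(t\lambda)$ as $t\to0^+$ and as $t\to\infty$. If $t\mapsto\varphi(t\lambda)$ is right continuous on $(0,\infty)$ for every $\lambda$, then $\langle\varphi\rangle_G=\langle\varphi_0\rangle_G$. If it is left continuous for every $\lambda$, then $\langle\varphi\rangle_G=\langle\varphi_\infty\rangle_G$.
\end{lmm}

\begin{proof}
The three functions agree at $0$, so by Fubini's theorem it suffices to compare their integrals over each open ray. An open interval has measure $-1$ and a half-open interval has measure $0$. Therefore a right continuous step function on $(0,\infty)$ integrates to minus its first value, and a left continuous one integrates to minus its last value.
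\end{proof}

\subsection{The Steinberg weight of a tuple}
For a tuple $A$ in $G(q)$ or $\fg(q)$, we define
\[
\st_G(A)=\int_{\{\lambda\in\Lambda(G)\,\mid\,A\subset(\End V)_{\lambda\ge0}\}}\frac{d\eu}{|U_\lambda(q)|}.
\]

\begin{lmm}\label{steinberg}
If the $G$-orbit of $A$ is not closed, then $\st_G(A)=0$. If it is closed, then $\st_G(A)=\sum_T\varepsilon(T)$, where $T$ runs over the maximal tori of $H=Z_G(A)$ that are defined over $\F_q$.
\end{lmm}

\begin{proof}
Identify each $\lambda$ with its $|U_\lambda(q)|$ conjugates under $U_\lambda(q)$. The quotient $\cB$ of $\Lambda(G)$ is the vector building of $G^\circ$ over $\F_q$. We have $\st_G(A)=\eu(\cB^A)$, where $\cB^A$ is the image of the domain of integration. This is a closed cone. It is convex, since any two points of $\cB$ have commuting representatives $\lambda,\lambda'$, and an endomorphism with nonnegative weights for both has nonnegative weights for their sum.

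Suppose the orbit is not closed. By \cite[Corollary 4.3]{Ke}, there is an $\F_q$-cocharacter $\lambda$ along which $A$ has a limit outside its orbit. No point of $\cB^A$ is opposite to $\lambda$. Indeed, otherwise $A$ would have both nonnegative and nonpositive weights for some $U_\lambda(q)$-conjugate of $\lambda$, and so would be conjugate to its limit. Thus the link of $\cB^A$ is a compact polyhedron which contracts to $\lambda$ along geodesics, as in \cite{Se}. It follows that $\eu(\cB^A)=1-1=0$.

Suppose the orbit is closed. Then $H$ is reductive. By \cite[Theorems 3.1 and 3.3]{BMRT}, a limit of $A$ along an $\F_q$-cocharacter $\lambda$ is conjugate to $A$ under $U_\lambda(q)$. Hence every point of $\cB^A$ has a representative $\lambda$ that centralizes $A$. If $u\lambda u^{-1}$ is another such representative, with $u\in U_\lambda(q)$, then $u^{-1}Au$ equals its own limit along $\lambda$, which is $A$. So $u\in H$, and $\cB^A$ is the vector building of $H^\circ$. Its Euler characteristic is $\varepsilon(H^\circ)$ times the degree $|H^\circ(q)|_p$ of the Steinberg character. This number equals $\sum_T\varepsilon(T)$ by a formula of Steinberg (see \cite[Chapters 3, 6, 7]{Ca}).
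\end{proof}

\begin{proof}[Proof of Proposition \ref{mobius}]
Let $L\in\cL$ contain $A$. Note that $L$ is the centralizer of the torus $Z(L)^\circ\subset H$. By \cite[Theorem 1.5(iii)]{BHMR}, the $L$-orbit of $A$ is closed if and only if its $G$-orbit is closed. If the $G$-orbit is not closed, then $A$ is reducible by the Hilbert--Mumford theorem, and every term of the sum vanishes.

Assume that the orbit is closed. The maximal tori of $Z_L(A)$ are the maximal tori $T$ of $H$ that contain $Z(L)^\circ$. Equivalently, they are those for which $Z_G(T)\subset L$. By Lemma \ref{steinberg}, the sum equals
\[
\sum_T\varepsilon(T)\sum_{L\supset Z_G(T)}\mu(L)=\sum_{T\,:\,Z_G(T)=G}\varepsilon(T).
\]
This is $\varepsilon(Z(G)^\circ)$ if $H^\circ=Z(G)^\circ$, and $0$ otherwise. As in the proof of the lemma, but over $\overline{\F}_q$, the parabolic subgroups containing $A$ are those given by cocharacters of $H$. Therefore $H^\circ=Z(G)^\circ$ exactly when $A$ is irreducible.
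\end{proof}

\section{Characters of Parabolic Subgroups}

\subsection{Outline}
Let $N$ be a normal subgroup of a finite group $S$ and let $\theta\in\Irr N$. We write $S_\theta$ for the stabilizer of $\theta$, and $\Irr(S|\theta)$ for the set of irreducible characters of $S$ whose restriction to $N$ contains $\theta$. By Clifford's theorem, induction is a bijection from $\Irr(S_\theta|\theta)$ to $\Irr(S|\theta)$ (see \cite[Chapter 6]{Is}).

\begin{defn}
A \textit{weight} on $G$ is a complex-valued function $w(S,\chi)$ of a subgroup $S\subset G(q)$ and a character $\chi\in\Irr S$, which is invariant under conjugation by $G(q)$ and satisfies
\begin{equation}\label{cliff}
w(S,\Ind_{S_\theta}^S\chi)=w(S_\theta,\chi)
\end{equation}
for every normal $p$-subgroup $N\subset S$, every $\theta\in\Irr N$, and every $\chi\in\Irr(S_\theta|\theta)$.
\end{defn}

We attach two numbers to a weight:
\[
\cA_G(w)=\Big\langle\sum_{\chi\in\Irr P_\lambda(q)}w(P_\lambda(q),\chi)\Big\rangle_G,\qquad
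\cV_G(w)=\Big\langle\sum_{\tau\in\Irr L_\lambda(q)}w(P_\lambda(q),\tau)\Big\rangle_G.
\]
The first involves all characters of parabolic subgroups. The second involves only those inflated from Levi subgroups. For a nilpotent element $f\in\fg(q)$ and a subgroup $Q\subset K_f(q)$, set
\[
w_f(Q,\tau)=w(QU_f(q),\tau\otimes\omega_f).
\]
The key theorem of this paper is:

\begin{thm}\label{cancel}
Let $w$ be a weight on a standard group $G$. Then each $w_f$ is a weight on the standard group $K_f$, and
\[
\cV_G(w)=\sum_f\cA_{K_f}(w_f),
\]
where $f$ runs over representatives of the nilpotent $G(q)$-orbits in $\fg(q)$.
\end{thm}

\subsection{Nilpotent elements}\label{nilp}
Since $p$ is large, the Jacobson--Morozov theory holds as in characteristic zero (\cite[Chapter 5]{Ca}, \cite[Section 5]{Ja}). Each nilpotent $f\in\fg(q)$ belongs to an $\mathfrak{sl}_2$-triple, and the triple gives a cocharacter $h$ with $f\in\fg_{h=-2}$. We use the following facts.
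\begin{itemize}
\item The unipotent radical $R_f$ of $Z_G(f)$ acts simply transitively on the set of such $h$. This set does not change if $f$ is rescaled. By Lang's theorem we may choose $h$ over $\F_q$.
\item The group $K_f=Z_{L_h}(f)$ is reductive, and $Z_G(f)=K_f\ltimes R_f\subset P_{-h}$. Its Lie algebra is the kernel of $\ad f$ on $\fg_{h=0}$.
\item The map $\ad f:\fg_{h=j}\to\fg_{h=j-2}$ is surjective for $j\le1$ and injective for $j\ge1$.
\end{itemize}
We have an orthogonal decomposition $\fg_{h=0}=\Lie K_f\oplus[f,\fg_{h=2}]$, and $\exp$ and $\log$ preserve centralizers. Hence $K_f$ is standard. If $f\ne0$, then $\dim K_f<\dim G$.

For any $\lambda\in\Lambda(G)$ and $f\in\fg_{\lambda=-2}(q)$, the formula
\[
\psi_f(u)=\psi(\tr(f\log u))
\]
defines a linear character of $U_{\lambda\ge2}(q)$. Every character of $(U_{\lambda\ge2}/U_{\lambda>2})(q)$ arises from exactly one $f$. The stabilizer of $\psi_f$ in $P_\lambda(q)$ is $(Z_{L_\lambda}(f)U_\lambda)(q)$.

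Set $U_f=U_h$. The form $\tr(f[x,y])$ on $\fg_{h=1}$ is symplectic, so $U_f(q)$ has a unique irreducible character lying over $\psi_f$. It comes from the Heisenberg group of $\fg_{h=1}(q)$. The Weil representation \cite{Ge} extends it to a character $\omega_f$ of $(K_fU_f)(q)$. By Gallagher's theorem \cite[Corollary 6.17]{Is}, for every subgroup $Q\subset K_f(q)$ we have a bijection
\begin{equation}\label{gall}
\Irr Q\longrightarrow\Irr(QU_f(q)|\psi_f),\qquad\tau\mapsto\tau\otimes\omega_f.
\end{equation}

\begin{lmm}\label{pairs}
Let $\widetilde\Lambda$ be the set of pairs $(\lambda,f)$ with $\lambda\in\Lambda(G)$ and $f\in\fg_{\lambda=-2}(q)$. The maps $\nu\mapsto(h+\nu,f)$ induce a bijection
\[
\coprod_f\Lambda(K_f)/K_f(q)\longrightarrow\widetilde\Lambda/G(q),
\]
where $f$ runs over representatives of the nilpotent $G(q)$-orbits.
\end{lmm}

\begin{proof}
Let $(\lambda,f)\in\widetilde\Lambda$. Then $f$ is nilpotent. Let $T$ be the smallest split torus with $\lambda\in X_*(T)\otimes\R$. The weight spaces of $T$ and of $\lambda$ coincide, so $T$ rescales $f$. Hence $R_f\rtimes T$ acts transitively on the set of cocharacters $h$ attached to $f$, and the stabilizers are maximal tori. It follows that the $h$ fixed by $T$ form a nonempty torsor under the connected group $Z_{R_f}(T)$. By Lang's theorem, those defined over $\F_q$ form one orbit under $Z_{R_f}(T)(q)$, a group which fixes $(\lambda,f)$.

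For such an $h$, the difference $\nu=\lambda-h$ centralizes both $h$ and $f$, so it lies in $\Lambda(K_f)$. Conversely, in any decomposition $\lambda=h+\nu$ of this form, $h$ is fixed by $T$. Thus $G(q)$-orbits of pairs $(\lambda,f)$ correspond bijectively to $G(q)$-orbits of triples $(f,h,\nu)$. The pairs $(f,h)$ with given $f$ are all conjugate, with stabilizer $K_f(q)$, and the lemma follows.
\end{proof}

Now fix $f$, $h$, and $\nu\in\Lambda(K_f)$. For $t\ge0$ and a sufficiently small $\epsilon>0$, set
\[
\lambda=h+t\nu,\qquad\lambda'=\lambda+\epsilon\nu.
\]
Then
\[
P_{\lambda'}=(L_\lambda\cap P_\nu)U_\lambda,\qquad\fg_{\lambda'\ge2}=\fg_{\lambda>2}\oplus\fg_{\lambda=2,\,\nu\ge0}.
\]

\begin{lmm}\label{exchange}
With this notation, the following statements hold.
\begin{enumerate}
\item The elements $f'\in\fg_{\lambda=-2}(q)$ such that $f'-f$ is orthogonal to $\fg_{\lambda'\ge2}$ form one orbit under $(L_\lambda\cap U_\nu)(q)$.
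\item If $t>0$, then $Z_{L_\lambda}(f)U_\lambda\subset P_{\lambda'}$. If $t=0$, then $Z_{L_\lambda}(f)U_\lambda\cap P_{\lambda'}=P_\nu(K_f)U_f$. The same holds for the Lie algebras.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) The elements in question form the affine space $f+\fg_{\lambda=-2,\,\nu>0}(q)$, which is stable under the group. For $r>0$, the space $\fg_{\lambda=0,\,\nu=r}$ has $h$-weight $-tr\le0$. Therefore $\ad f$ maps it onto $\fg_{\lambda=-2,\,\nu=r}$. Conjugation by $\exp x$, with $x\in\fg_{\lambda=0,\,\nu=r}(q)$, changes $f'$ by $[x,f]$ and by terms of higher $\nu$-weight. So we can remove the components of $f'-f$ one at a time, in order of increasing $\nu$-weight.

(2) An element of $G$ or $\fg$ that centralizes $f$ has nonpositive $h$-weights. If it also has $\lambda$-weight zero and $t>0$, then its $\nu$-weights are nonnegative. For $t=0$ the statement follows from the definition of $K_f$.
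\end{proof}

\subsection{Proof of Theorem \ref{cancel}}\label{pfcancel}
In this subsection, all groups and Lie algebras stand for their $\F_q$-points.

We first check that $w_f$ is a weight. Let $N$ be a normal $p$-subgroup of $Q\subset K_f$ and let $\theta\in\Irr N$. Then $NU_f$ is a normal $p$-subgroup of $QU_f$. By \eqref{gall}, its character $\theta\otimes\omega_f$ is irreducible and has stabilizer $Q_\theta U_f$. Induction commutes with multiplication by $\omega_f$. Hence \eqref{cliff} for $w$ implies \eqref{cliff} for $w_f$.

Next, we interpolate between the characters of $P_\lambda$ and those of $L_\lambda$. Let
\[
Z(\lambda)=\sum_{\chi\in\Irr(P_\lambda/U_{\lambda>2})}w(P_\lambda,\chi),\qquad
Z(\lambda,f)=\sum_{\chi\in\Irr(P_\lambda|\psi_f)}w(P_\lambda,\chi),
\]
where $(\lambda,f)\in\widetilde\Lambda$. The group $U_{t\lambda>2}$ is left continuous in $t$, and it equals $U_\lambda$ for large $t$. By Lemma \ref{ray}, we have $\cV_G(w)=\langle Z\rangle_G$. Each character occurring in $Z(\lambda)$ lies over exactly one $L_\lambda$-orbit of characters $\psi_f$. Thus $Z(\lambda)$ is the sum of the $Z(\lambda,f)$ over the $L_\lambda$-orbits in $\fg_{\lambda=-2}$. Fubini's theorem and Lemma \ref{pairs} give
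\begin{equation}\label{sumf}
\cV_G(w)=\int_{\widetilde\Lambda/G}Z(\lambda,f)\,d\eu=\sum_f\big\langle\,\nu\mapsto Z(h+\nu,f)\,\big\rangle_{K_f}.
\end{equation}

It remains to study $Z(h+t\nu,f)$ as a function of $t$. Let $\lambda$ and $\lambda'$ be as in Lemma \ref{exchange}. The groups $N=U_{\lambda\ge2}$ and $N'=U_{\lambda'\ge2}\subset N$ are both normal in $P_{\lambda'}$. We claim that
\[
\Irr\big(P_{\lambda'}\,\big|\,\psi_f|_{N'}\big)=\Irr\big(P_{\lambda'}\,\big|\,\psi_f|_{N}\big).
\]
The right side is clearly contained in the left. A character $\chi$ in the left side is trivial on the normal subgroup $U_{\lambda>2}\subset N'$. So its restriction to $N$ contains some $\psi_{f'}$ that agrees with $\psi_f$ on $N'$. By Lemma \ref{exchange}(1), $f'$ is conjugate to $f$ in $P_{\lambda'}$, which proves the claim.

Let $S=Z_{L_\lambda}(f)U_\lambda$ be the stabilizer of $\psi_f|_N$ in $P_\lambda$, and let $S'=S\cap P_{\lambda'}$. Applying \eqref{cliff} to the normal subgroup $N$ of $P_\lambda$ and of $P_{\lambda'}$, we obtain
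\[
Z(\lambda,f)=\sum_{\chi\in\Irr(S\,|\,\psi_f|_N)}w(S,\chi),\qquad Z(\lambda',f)=\sum_{\chi\in\Irr(S'\,|\,\psi_f|_N)}w(S',\chi).
\]
If $t>0$, then $S'=S$ by Lemma \ref{exchange}(2). Hence $t\mapsto Z(h+t\nu,f)$ is right continuous on $(0,\infty)$. If $t=0$, then $S'=P_\nu(K_f)U_f$, and \eqref{gall} gives
\[
\lim_{t\to0^+}Z(h+t\nu,f)=\sum_{\tau\in\Irr P_\nu(K_f)}w_f(P_\nu(K_f),\tau).
\]
By Lemma \ref{ray}, the term of \eqref{sumf} indexed by $f$ equals $\cA_{K_f}(w_f)$. \qed

\section{Stokes Data}

\subsection{Outline}
For a variety of Stokes data $Y$ over $\F_q$, a subgroup $S\subset G(q)$, and $\chi\in\Irr S$, let
\[
\Omega_Y(S,\chi)=\sum_{y\in Y(S)}\frac{\chi(\mon y)}{\chi(1)}.
\]
In this section we prove:

\begin{thm}\label{stokes}
The function $\Omega_Y$ is a weight.
\end{thm}

For a regular singularity, this is immediate from the formula for an induced character. A reader interested only in the multiplicative and additive problems may proceed to Section 5.

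\subsection{Definitions}\label{stokesdef}
Let $\mathcal Q$ be the additive group of finite sums $\sum c_\kappa z^{-\kappa}$, where $\kappa\in\mathbb Q_{>0}$ and $c_\kappa\in\mathbb C$. We regard these as functions on the universal cover of the punctured disc. The \textit{degree} of a nonzero sum is the largest $\kappa$ that occurs in it.

A \textit{formal type} consists of a torus $\T\subset G$, an injective homomorphism $\beta\mapsto E_\beta$ from $X^*(\T)$ to $\mathcal Q$, and an element $\gamma\in G$ normalizing $\T$. We require that $E_{\beta^\gamma}(e^{2\pi i}z)=E_\beta(z)$, where $\beta^\gamma(t)=\beta(\gamma t\gamma^{-1})$. Ramified types are included. A regular singularity corresponds to $\T=1$.

For $\vartheta\in\R$, let $R_\vartheta$ be the set of nonzero $\beta\in X^*(\T)$ such that the leading term $cz^{-\kappa}$ of $E_\beta$ satisfies $ce^{-i\kappa\vartheta}\in\R_{<0}$. This set is closed under addition. The \textit{Stokes group} is the unipotent group
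\[
\Sto_\vartheta=\exp\bigoplus_{\beta\in R_\vartheta}\fg_\beta.
\]
We have $\gamma^{-1}\Sto_\vartheta\gamma=\Sto_{\vartheta+2\pi}$. A direction $\vartheta$ is \textit{singular} if $\Sto_\vartheta\ne1$. Let $\vartheta_1<\dots<\vartheta_n$ be the singular directions in $[0,2\pi)$.

The variety $Y$ consists of all $G$-conjugates of the tuples $y=(\iota,\gamma,s_1,\dots,s_n)$, where $\iota:\T\to G$ is the inclusion and $s_d\in\Sto_{\vartheta_d}$. We use the same letters for the entries of any point of $Y$, and we take weight spaces and Stokes groups with respect to its $\iota$. Set $\mon(y)=\gamma s_n\cdots s_1$. A point of $\cX$ is \textit{irreducible} if no proper parabolic subgroup contains all of its entries, including the tori $\iota(\T_i)$.

For connected complex $G$, the $G$-orbits in $\cX$ classify connections with the given formal types, and the irreducible points correspond to irreducible connections. See \cite{PS} for vector bundles, and \cite{BY1} and \cite[Section 1.1]{BY2} in general.

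The same definitions apply over $\F_q$. The $E_\beta$ keep their complex coefficients, since they serve only to define the sets $R_\vartheta$. For a formal type over $\F_q$, we require that $\T$ is split, that $\gamma\in G(q)$, and that distinct weights of $\T$ on $\End V$ remain distinct on $\T(\F_p)$. The last condition holds for almost all reductions of a complex formal type. It implies that $\iota(\T)$ and $\iota(\T(q))$ preserve the same subspaces of $V$. Finally, $Y(S)$ is the set of $y\in Y(q)$ such that $S$ contains $\iota(\T(q))$, $\gamma$, and all the $s_d$.

\subsection{Reduction to linear characters}
The following argument is in the spirit of the linear reductions of \cite{DL}.

\begin{lmm}\label{linear}
If a function $w$ satisfies \eqref{cliff} whenever $\theta$ is linear, then it satisfies \eqref{cliff} for all $\theta$.
\end{lmm}

\begin{proof}
We use induction on $|S|$. Let $T=S_\theta$ and $\Psi=\Ind_T^S\chi$.

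Suppose there are a subgroup $N'\subset N$, normal in $S$, and a linear constituent $\xi$ of $\theta|_{N'}$ that is not fixed by $S$. Let $\theta'\in\Irr(N_\xi|\xi)$ and $\chi'\in\Irr(T_\xi|\xi)$ be the Clifford correspondents of $\theta$ and $\chi$. Then $T_\xi$ is the stabilizer of $\theta'$ in $S_\xi$, and $\chi'$ lies over $\theta'$. Hence $\Psi'=\Ind_{T_\xi}^{S_\xi}\chi'$ is irreducible, and it is the Clifford correspondent of $\Psi$ over $\xi$. Therefore
\[
w(S,\Psi)=w(S_\xi,\Psi')=w(T_\xi,\chi')=w(T,\chi).
\]
The middle equality is the induction hypothesis, and the other two are the linear case.

Otherwise, consider $\overline N=N/(N\cap\ker\Psi)$. Every abelian characteristic subgroup of $\overline N$ acts by scalars in $\Psi$, and so is central. It follows that $\overline N$ has nilpotency class at most two. Indeed, if the class were $c\ge3$, the $(c-1)$-st term of the lower central series would be abelian and noncentral. The center of $\overline N$ acts through a faithful character that is fixed by $S$. In a group of class at most two, an irreducible character that is faithful on the center vanishes outside the center. Hence $\theta$ is fixed by $S$, and \eqref{cliff} is trivial.
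\end{proof}

\subsection{Proof of Theorem \ref{stokes}}
Let $N$ be a normal $p$-subgroup of $S\subset G(q)$, and let $\xi$ be a linear character of $N$. The group $S$ acts on such characters by $(s\xi)(u)=\xi(s^{-1}us)$. For $y\in Y(S)$, set $\xi_0=\xi$ and $\xi_d=s_d\xi_{d-1}$.

\begin{lmm}\label{pl}
Suppose that $\mon(y)$ fixes $\xi$, and that $\xi_{d-1}$ is trivial on $N\cap\Sto_{\vartheta_d}$ for $1\le d\le n$. Then $y\in Y(S_\xi)$.
\end{lmm}

\begin{proof}
If $n=0$, then $\T$ acts trivially on $\fg$, hence on $N$, and the statement is clear. Assume $n>0$.

By the Lazard correspondence, $\fn=\log N$ is a Lie subring of $\fg(q)$, and we may regard each $\xi_d$ as an additive character of $\fn$. Since $\fn$ is stable under $\iota(\T(\F_p))$, it is the direct sum of the groups $\fn_\beta=\fn\cap\fg_\beta$. We say that $\beta$ \textit{occurs} in $\xi_d$ if $\xi_d$ is nontrivial on $\fn_\beta$.

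Extend the notation to all $d\in\mathbb Z$ by setting $\vartheta_{d+n}=\vartheta_d+2\pi$, $s_{d+n}=\gamma^{-1}s_d\gamma$, and $\xi_d=s_d\xi_{d-1}$. The first hypothesis gives $\xi_{d+n}=\gamma^{-1}\xi_d$. For all $d$ we now have:
\begin{itemize}
\item[(a)] No element of $R_{\vartheta_d}$ occurs in $\xi_{d-1}$.
\item[(b)] If $\beta$ occurs in one of $\xi_{d-1},\xi_d$, then some $\beta'$ with $\beta'-\beta\in R_{\vartheta_d}\cup\{0\}$ occurs in the other.
\end{itemize}
Statement (b) holds because $\Ad(s_d^{\pm1})-1$ shifts weights by elements of $R_{\vartheta_d}$.

We claim that no nonzero $\beta$ occurs in any $\xi_d$. Suppose otherwise, and let $\kappa$ be the largest degree of $E_\beta$ among the nonzero $\beta$ that occur. Let $c_\beta$ be the coefficient of $z^{-\kappa}$ in $E_\beta$. For $\vartheta_d<\vartheta<\vartheta_{d+1}$, let $\Delta(\vartheta)\subset\mathbb C$ be the set of $c_\beta$ such that $\beta$ occurs in $\xi_d$. In (b) we have $(c_{\beta'}-c_\beta)e^{-i\kappa\vartheta_d}\in\R_{\le0}$.

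Fix $\phi\in\R$. Let $\ell(c)=\operatorname{Re}(ce^{-i\kappa\phi})$, and let $I$ be the interval $|\vartheta-\phi|<\pi/(2\kappa)$. If $\vartheta_d\in I$, then in (b) either $c_{\beta'}=c_\beta$ or $\ell(c_{\beta'})<\ell(c_\beta)$. It follows that the set of points of $\Delta(\vartheta)$ at which $\ell$ is minimal is the same for all nonsingular $\vartheta\in I$. Suppose this minimum is negative, and is attained at $c$. Then there is a $\vartheta\in I$ with $ce^{-i\kappa\vartheta}\in\R_{<0}$. This direction is singular, say $\vartheta=\vartheta_d$. Since $c$ belongs to $\Delta$ just before $\vartheta_d$, we have $c=c_\beta$ for some $\beta$ that occurs in $\xi_{d-1}$. But then $\beta\in R_{\vartheta_d}$, contradicting (a). Hence $\ell\ge0$ on $\Delta(\vartheta)$ for all nonsingular $\vartheta\in I$.

Now fix a nonsingular $\vartheta$ and $c\in\Delta(\vartheta)$, and let $\phi$ vary. We find that $ce^{-i\kappa\vartheta}\in\R_{\ge0}$. As $\Delta$ is locally constant, this forces $c=0$. This contradicts the choice of $\kappa$ and proves the claim.

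By the claim, $\iota(\T(q))$ fixes $\xi$. Moreover, $\xi_d$ and $\xi_{d-1}$ agree on $\fn_0$, because $\Ad(s_d^{-1})-1$ maps $\fn_0$ into $\bigoplus_{\beta\ne0}\fn_\beta$. So they are equal. Thus every $s_d$ fixes $\xi$, and so does $\gamma=\mon(y)(s_n\cdots s_1)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stokes}]
Invariance under conjugation is clear. By Lemma \ref{linear}, it suffices to check \eqref{cliff} for a linear character $\xi$. Let $\chi\in\Irr(S_\xi|\xi)$. Since $Y(S)$ is stable under conjugation by $S$, the formula for an induced character gives
\[
\Omega_Y(S,\Ind\chi)=\sum_{y\in Y(S),\ \mon(y)\in S_\xi}\frac{\chi(\mon y)}{\chi(1)}.
\]
Partition the index set into classes, by allowing each $s_d$ to be replaced with $s_du_d$ for $u_d\in N\cap\Sto_{\vartheta_d}$. The subset $Y(S_\xi)$ is a union of classes, since $N\subset S_\xi$. The replacement multiplies $\mon(y)$ on the right by the product of the elements $(s_{d-1}\cdots s_1)^{-1}u_d(s_{d-1}\cdots s_1)$ of $N$. Therefore it multiplies $\chi(\mon y)$ by $\prod_d\xi_{d-1}(u_d)$. So a class contributes zero unless each $\xi_{d-1}$ is trivial on $N\cap\Sto_{\vartheta_d}$. By Lemma \ref{pl}, only classes in $Y(S_\xi)$ contribute, and the sum equals $\Omega_Y(S_\xi,\chi)$.
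\end{proof}

\section{Application to the Deligne--Simpson Problem}

\subsection{Outline}
We apply Theorem \ref{cancel} to the terms of the Frobenius formula and combine the result with Proposition \ref{mobius}. We then prove the analogue of Theorem \ref{cancel} for Lie algebras, and pass from finite fields to $\mathbb C$.

\subsection{The multiplicative problem and the problem for connections}\label{pfmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let
\[
w(S,\chi)=\left(\frac{|S|}{\chi(1)}\right)^{2g-2}\prod_{i=1}^k\Omega_{Y_i}(S,\chi).
\]
The ratio $|S|/\chi(1)$ is unchanged by induction, so $w$ is a weight by Theorem \ref{stokes}.

For $x\in\cX(q)$, let $\Gamma_x\subset G(q)$ be the subgroup generated by the $a_j$, the $b_j$, and the entries of the $y_i$, with each torus replaced by its $\F_q$-points. We view $\Gamma_x$ as a tuple by listing its elements. It is irreducible exactly when $x$ is. For any subgroup $S\subset G(q)$, the number of $y\in Y_i(S)$ with given monodromy is a class function on $S$. The formula of Frobenius therefore gives
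\[
\#\{x\in\cX(q)\mid\Gamma_x\subset S\}=|S|\sum_{\chi\in\Irr S}w(S,\chi).
\]
Apply this to the parabolic subgroups of $L\in\cL$ and integrate over $\Lambda(L)$. We get
\[
|L(q)|\,\cA_L(w)=\sum_{x\,:\,\Gamma_x\subset L}\st_L(\Gamma_x).
\]
Proposition \ref{mobius} now yields
\begin{equation}\label{levi}
\frac{|\Xirr(q)|}{|G(q)|}=\varepsilon(Z(G)^\circ)\sum_{L\in\cL/G(q)}\frac{\mu(L)}{[N_{G(q)}(L):L(q)]}\,\cA_L(w).
\end{equation}

The term $f=0$ in Theorem \ref{cancel} is $\cA_G(w)$. Hence
\[
\cA_L(w)=\cV_L(w)-\sum_{f\ne0}\cA_{K_f}(w_f).
\]
Since $\dim K_f<\dim L$ for $f\ne0$, we may iterate this identity, obtaining
\[
\cA_L(w)=\sum_{m\ge0}(-1)^m\sum_{f_1,\dots,f_m}\cV_{K_m}(w'),\qquad w'=(\cdots(w_{f_1})\cdots)_{f_m}.
\]
By the definitions of $b(P)$ and $w'$,
\[
\cV_{K_m}(w')=\sum_Pb(P)\sum_{\tau\in\Irr M_\bt(q)}w(S_\bt,\chi_{\bt,\tau}).
\]
Substituting into \eqref{levi} proves the theorem.
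\end{proof}

\subsection{The additive problem}
In this subsection, all groups and Lie algebras again stand for their $\F_q$-points. Let $G$ be standard, not necessarily connected, and let $\varphi_1,\dots,\varphi_k$ be $G$-invariant functions on $\fg$. For $a\in\fg^k$, write $\varphi(a)=\prod_i\varphi_i(a_i)$ and $\sigma(a)=\sum_ia_i$. For a $P_\lambda$-stable subspace $\fn$ of $\fp_\lambda=\Lie P_\lambda$, set
\[
z(\lambda,\fn)=\frac1{|P_\lambda||\fn|}\sum_{a\in\fp_\lambda^k,\ \sigma(a)\in\fn}\varphi(a).
\]
Define $\cA_G(\varphi)=\langle z(\lambda,0)\rangle_G$ and $\cV_G(\varphi)=\langle z(\lambda,\fg_{\lambda>0})\rangle_G$. For nilpotent $f$, let $\fu_f=\Lie U_f$, and define invariant functions on $\Lie K_f$ by
\[
\varphi_i^f(a)=\sum_{b\in\fu_f}\varphi_i(a+b)\,\psi(\tr(fb)).
\]

\begin{prp}\label{canceladd}
We have $\cV_G(\varphi)=\sum_fq^{-\dim(G\cdot f)}\cA_{K_f}(\varphi^f)$, where $f$ runs over representatives of the nilpotent orbits.
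\end{prp}

\begin{proof}
For $(\lambda,f)\in\widetilde\Lambda$, let $S=Z_{L_\lambda}(f)U_\lambda$ and $\fn=\fg_{\lambda\ge2}$, and set
\[
Z(\lambda,f)=\frac1{|S||\fn|}\sum_{a\in\fp_\lambda^k,\ \sigma(a)\in\fn}\varphi(a)\,\psi(\tr(f\sigma(a))).
\]
By orthogonality of characters, the sum of the $Z(\lambda,f)$ over the $L_\lambda$-orbits in $\fg_{\lambda=-2}$ is $z(\lambda,\fg_{\lambda>2})$. As in Section \ref{pfcancel}, Lemmas \ref{ray} and \ref{pairs} give
\[
\cV_G(\varphi)=\sum_f\langle\,\nu\mapsto Z(h+\nu,f)\,\rangle_{K_f}.
\]

Let $\lambda,\lambda'$ be as in Lemma \ref{exchange}, and put $\fn'=\fg_{\lambda'\ge2}$ and $S'=S\cap P_{\lambda'}$. Extend the character $\psi(\tr(f\,\cdot))$ of $\fn'$ by zero to $\fn$. The resulting function is the average of the $|\fn/\fn'|$ characters of $\fn$ that restrict to it. By Lemma \ref{exchange}(1), these form one orbit under the stabilizer $Z_{L_{\lambda'}}(f)U_{\lambda'}$. This group therefore has order $|S'||\fn/\fn'|$, and
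\begin{equation}\label{addstep}
Z(\lambda',f)=\frac1{|S'||\fn|}\sum_{a\in\fp_{\lambda'}^k,\ \sigma(a)\in\fn}\varphi(a)\,\psi(\tr(f\sigma(a))).
\end{equation}
In this sum, and in the sum defining $Z(\lambda,f)$, we may conjugate a single $a_i$ by $\exp y$ with $y\in\fn$. This multiplies the summand by $\psi(\tr(f[y,\bar a_i]))$, where $\bar a_i$ is the component of $a_i$ in $\fg_{\lambda=0}$. Averaging over $y$, we see that both sums may be restricted to the tuples with $[\bar a_i,f]=0$ for all $i$. If $t>0$, Lemma \ref{exchange}(2) now shows that $Z(\lambda',f)=Z(\lambda,f)$.

If $t=0$, let $Q=P_\nu(K_f)$ and $\mathfrak q=\Lie Q$. Then $S'=QU_f$, and the sum in \eqref{addstep} runs over $a\in(\mathfrak q+\fu_f)^k$ with $\sigma(a)\in\fg_{h\ge2}$. We may relax the last condition to $\sigma(a)\in\fu_f$. Indeed, let $b$ be the component of $\sigma(a)$ in $\fg_{h=1}$. Conjugating the whole tuple by $\exp y$, with $y\in\fg_{h=1}$, preserves $b$ and multiplies the summand by $\psi(\tr(f[y,b]))$. So the terms with a given $b\ne0$ add up to zero. Since $|U_f||\fg_{h\ge2}|=q^{\dim(G\cdot f)}$, we obtain
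\[
\lim_{t\to0^+}Z(h+t\nu,f)=\frac{q^{-\dim(G\cdot f)}}{|Q|}\sum_{a\in\mathfrak q^k,\ \sigma(a)=0}\varphi^f(a).
\]
Lemma \ref{ray} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
Let $\varphi_i$ be the characteristic function of $C_i$. Then $|L|\,\cA_L(\varphi)$ is the sum of $\st_L(a)$ over all solutions $a$ in $\Lie L$. By Proposition \ref{mobius}, equation \eqref{levi} holds with $\varphi$ in place of $w$.

Iterate Proposition \ref{canceladd} as in Section \ref{pfmain}. Let $\fu_\bt$ be the Lie algebra of $R_u(P)U_m\cdots U_1$, so that $\mathfrak s_\bt=\fm_\bt\oplus\fu_\bt$. Comparing $h_j$-weights shows that $f_j$ is orthogonal to $\Lie P$ and to $\Lie U_l$ for $l\ne j$. Therefore the tower $\bt$ contributes
\[
\frac{c_\bt\,q^{-D_\bt}}{|M_\bt|}\sum_{a\in\fm_\bt^k,\ \sigma(a)=0}\ \prod_{i=1}^k\ \sum_{b\in\fu_\bt}\varphi_i(a_i+b)\,\psi(\tr(f_\bt b)).
\]
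Replace the condition $\sigma(a)=0$ by the factor $|\fm_\bt|^{-1}\sum_{x\in\fm_\bt}\psi(\tr(x\sigma(a)))$. Since $\fm_\bt$ is orthogonal to both $\fu_\bt$ and $f_\bt$, this gives the stated formula.
\end{proof}

\subsection{The criterion over the complex numbers}

\begin{proof}[Proof of Theorem \ref{criterion}]
Embed $G$ in a general linear group over $R$, after inverting an element if necessary. Record each $\iota$ by the projections onto its weight spaces in $V$. Then $\cX$ is a subset of an affine space, defined by polynomial equations over $R$ and the conditions that the local data be conjugate to given ones. A point is reducible if and only if some conjugate of it lies in one of finitely many proper parabolic subgroups (or their Lie algebras), given by cocharacters of the split maximal torus. By Chevalley's theorem, the sets $\Xirr$ are the geometric fibers of a constructible subset of an affine space over $R$.

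After inverting a nonzero $a\in R$, we may assume that the reductions of $G$ are standard, and that the reductions of the formal types satisfy the conditions of Section \ref{stokesdef}. We may also assume that the fibers of $\Xirr$ are either all empty, or all of the same dimension with the same number of geometric components of that dimension. By Theorem \ref{main} or Theorem \ref{additive}, we have $\mathcal N(q^n)=|\Xirr(q^n)|$. Statement (1) follows immediately, and (2) follows from the Lang--Weil estimates.
\end{proof}

\subsection{Examples}

\begin{rmk}\label{ss}
Let $C$ be a semisimple conjugacy class, and let $U_\bt$ be the group of $\F_q$-points of $R_u(P)U_m\cdots U_1$. By the Schur--Zassenhaus theorem, every semisimple element of $S_\bt$ is conjugate under $U_\bt$ to a unique element of $M_\bt(q)$. Hence the local factor in Theorem \ref{main} is
\[
\sum_{s\in C\cap M_\bt(q)}[U_\bt:Z_{U_\bt}(s)]\ \frac{\tau(s)}{\tau(1)}\prod_{j=1}^m\frac{\omega_j(s)}{\omega_j(1)}.
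\]
Each $\omega_j(s)$ is a power of $q$ times an explicit sign \cite{Ge}. Thus the formula is determined by the values of the irreducible characters of the groups $M_\bt(q)$ at semisimple elements.

The elements of $M_\bt$ commute with $f_1$ when $m>0$. Consequently, if one of the classes is regular semisimple, then only the towers with $m=0$ contribute.
\end{rmk}

\begin{exa}
For $G=G_2$, the groups $K_f$ with $f\ne0$ are $\mathrm{SL}_2$ (twice), the symmetric group $S_3$, and the trivial group. The groups $M_\bt(q)$ are therefore $G_2(q)$, $\GL_2(q)$, $\mathrm{GU}_2(q)$, $\mathrm{SL}_2(q)$, finite tori, and subgroups of $S_3$.
\end{exa}

\begin{exa}
Let $G=\mathrm{PGL}_2$ and $g=0$, and let all $k\ge2$ classes be regular unipotent. Towers in which $L$ is a torus contribute nothing. Three towers remain: $(G,P=G)$ with coefficient $1$; $(G,P=B)$, where $B$ is a Borel subgroup, with coefficient $-1$; and the tower given by a regular nilpotent element, with coefficient $-1$. Theorem \ref{main} gives
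\begin{align*}
q^2\,\frac{|\Xirr(q)|}{|G(q)|}={}&\Big[2(q^2-1)^{k-2}+\frac{q-3}2(q-1)^{k-2}+(-1)^k\frac{q-1}2(q+1)^{k-2}\Big]\\
&-(q-1)^{k-1}-(-1)^k.
\end{align*}
For $k=2,3,4$, the ratio $|\Xirr(q)|/|G(q)|$ equals $0$, $1$, and $2q^2-3$, respectively. So there is no irreducible solution for $k=2$, and a single rigid one for $k=3$. For $k=4$ there are two surfaces of solutions, corresponding to the two possible signs of the product in $\mathrm{SL}_2$. The last term of the formula comes from the nilpotent element, and without it the answer for $k=2$ would be nonzero.
\end{exa}

\end{document}
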